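\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Complex sampling Jacobi matrices with smooth coefficients]{The asymptotic eigenvalue distribution of complex sampling Jacobi matrices with smooth coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47B36, 15B05, 30C15, 30E15, 39A45}
\keywords{Sampling Jacobi matrices, asymptotic zero distribution, variable parameters, analyticity, delayed bifurcation}

\begin{abstract}
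We study Jacobi matrices whose diagonals are sampled from smooth complex functions. For real functions, the asymptotic eigenvalue distribution is given by a formula of Kuijlaars and Van Assche, which fails in the known solvable complex examples. We prove that analyticity is the only possible cause of this failure. If the asymptotic distributions of the leading blocks exist, then the formula holds if and only if the coefficients are nowhere analytic on the set where they are essentially non-real. The main step is a converse to the theorem on delayed loss of stability for the associated Riccati recurrence. We also show that the limit does not exist for a residual set of smooth coefficients.
\end{abstract}

\maketitle

\section{Introduction and main results}

Two continuous functions $a,b:[0,1]\to\C$ determine polynomials by the recurrence
\[
 p_k^{(n)}(z)=\Big(z-b\big(\tfrac kn\big)\Big)p_{k-1}^{(n)}(z)-a^2\big(\tfrac{k-1}n\big)p_{k-2}^{(n)}(z),\qquad k=1,\dots,n,
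\]
with $p_{-1}^{(n)}=0$ and $p_0^{(n)}=1$. They are the characteristic polynomials of the leading blocks of the \emph{sampling Jacobi matrix} $J_n(a,b)$, which has diagonal entries $b(k/n)$ and off-diagonal entries $a(k/n)$. For $0<t\le1$, let $\mu_{n,t}$ put mass $1/n$ at each zero of $p^{(n)}_{\lfloor tn\rfloor}$. For real $a$ and $b$, Kuijlaars and Van Assche~\cite{KVA} proved that $\mu_{n,t}$ converges weakly to the image $\sigma_t$ of the measure $\pi^{-1}\dd x\,\dd\vartheta$ on $[0,t]\times[0,\pi]$ under the map
\begin{equation}\label{eq:symbol}
 (x,\vartheta)\mapsto b(x)+2a(x)\cos\vartheta;
\end{equation}
see also~\cite{KMS}. Thus $\sigma_t$ is an average of arcsine measures on the segments $S(x)=b(x)+a(x)[-2,2]$.

Blaschke and \v Stampach~\cite{BS1} asked whether $\mu_{n,1}$ converges for complex $a$ and $b$, and how the limit can be described in terms of these functions. They solved the cases of Lommel and Charlier polynomials~\cite{BS1,BS2}. There the limit is carried by finitely many arcs, in agreement with a conjecture from~\cite{BLM}, whereas $\sigma_1$ is two-dimensional. The most general results we know are due to Shapiro~\cite{Sh}. He showed that the potential of any limit point is at most that of $\sigma_1$, with equality off the support of $\sigma_1$. He also found the limit, again carried by arcs, when $a$ is a positive constant, $(\Im b)'>0$, and $b$ has a suitable holomorphic extension. On the other hand, Giandinoto and Shapiro~\cite{GS} showed that $\sigma_1$ reappears under small random perturbations drawn afresh for each $n$.

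Our aim is to decide, for each individual smooth pair of coefficients, whether the limit is $\sigma_t$. The polynomials depend only on
\[
 g:=(b,c),\qquad c:=a^2,
\]
and we assume throughout that $g\in C^\infty([0,1];\C^2)$. The Jacobian of~\eqref{eq:symbol} at $x$ is nonzero for some $\vartheta$ exactly when $x$ belongs to the set
\[
 \mathcal N:=\{x\in(0,1)\mid c(x)\ne0\text{ and }(b'(x)/a(x),\,a'(x)/a(x))\notin\R^2\}.
\]
This set is open, and it is empty for real $a$ and $b$. Our main result reads as follows.

\begin{thm}\label{thm:main}
Suppose that $\mu_{n,t}$ converges weakly to a measure $\mu_t$ for every $t\in(0,1]$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\mu_t=\sigma_t$ for every $t$;
\item[(ii)] $\mu_1=\sigma_1$;
\item[(iii)] $g$ is not real analytic at any point of $\mathcal N$.
\end{enumerate}
If almost every $z\in\C$ lies on at most one of the segments $S(x)$, then the equivalence of {\rm(ii)} and {\rm(iii)} requires only the existence of $\mu_1$.
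\end{thm}

In particular, for nowhere analytic coefficients the limits, if they exist, are given by the same formula as in the real case. Theorem~\ref{thm:main} is a counterpart, for sampling matrices, of Widom's conjecture~\cite{Wi} that the eigenvalues of Toeplitz matrices are canonically distributed unless the symbol extends analytically.

The theorem follows from a local criterion in which no convergence is assumed. For an interval $I$, let $D_I(z)$ be the characteristic polynomial of the block of $J_n(a,b)$ with indices $k/n\in I$. Let $\Lambda(x,z)$ be the larger modulus of the two roots of
\begin{equation}\label{eq:char}
 \lambda^2-(z-b(x))\lambda+c(x)=0,
\end{equation}
and put $U_I(z):=\int_I\log\Lambda(x,z)\,\dd x$. Then $U_{(0,t]}(z)=\int\log|z-w|\,\dd\sigma_t(w)$. The roots have equal moduli if and only if $z\in S(x)$, and then we call $x$ a \emph{crossing} of $z$. A crossing is \emph{transversal} if $c(x)\neq0$ and the Jacobian of~\eqref{eq:symbol} is nonzero at the corresponding point $(x,\vartheta)$. The point $z$ is \emph{regular} for $I$ if all its crossings in $\bar I$ are transversal and interior to $I$. We say that $I$ is \emph{deficient} at a regular point $z_*$ if, for some $\kappa>0$,
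\[
 |D_I(z)|\le e^{n(U_I(z)-\kappa)}
\]
for all $z$ in a fixed neighborhood of $z_*$ and all large $n$.

\begin{thm}\label{thm:local}
Let $z_*$ be regular for $I$, with exactly one crossing $x_*$ in $I$. Then $I$ is deficient at $z_*$ if and only if $g$ is real analytic at $x_*$.
\end{thm}

The ``if'' part is a form of a known phenomenon, the delayed loss of stability in analytic slow--fast systems~\cite{Ne,Ba,Fr}. It is also within reach of the complex WKB method~\cite{BF,Sh}. The new part is the converse. There a complex extension of $g$ has to be constructed from information about its samples alone.

The last theorem concerns the existence of the limit.

\begin{thm}\label{thm:exist}
{\rm(i)} Let $Z_j$ be independent standard complex Gaussian variables and let $\varepsilon>0$. If $b$ is replaced by $b+\varepsilon\sum_{j\ge0}Z_je^{-\sqrt j}e^{2\pi\ii jx}$, then almost surely $\mu_{n,t}$ converges to the corresponding $\sigma_t$ for every $t$.

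{\rm(ii)} For all $g$ in a residual subset of $C^\infty([0,1];\C^2)$, the sequence $\mu_{n,1}$ does not converge.
\end{thm}

Part (i) is a simple complement, which shows that the hypothesis of Theorem~\ref{thm:main} is often satisfied. Part (ii) shows that this hypothesis cannot be dropped. Divergence was known for special coefficients; see the pentadiagonal example in~\cite{Sh} and the results on Laguerre polynomials in~\cite{KM}.

Section~\ref{sec:prelim} collects preliminaries. Theorems~\ref{thm:main} and~\ref{thm:local} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:exist} in Section~\ref{sec:exist}. Section~\ref{sec:appl} returns to the Lommel polynomials and states what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $h=1/n$, $x_k=kh$, $b_k=b(x_k)$, and $c_k=c(x_k)$. The letters $C$ and $\kappa$ denote large and small positive constants. Double integrals are taken with respect to area, and the dot product in $\C^2$ is bilinear.

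\subsection{The method}

We work with logarithmic potentials. For measures of bounded mass on a fixed compact set, weak convergence is equivalent to convergence of the potentials in $L^1_{\rm loc}$. We also use Hartogs' lemma~\cite[Thm.~4.1.9]{Ho1}: if subharmonic functions $u_n$ converge to a subharmonic function $u$ in $L^1_{\rm loc}$, and $u<U$ on a compact set where $U$ is continuous, then $u_n<U$ there for large $n$.

A regular point has finitely many crossings. The regular points form an open set by the implicit function theorem. This set has full measure by Sard's theorem, since the curve $b$ and the two end segments have zero area.

Let $D_{i,j}$ be the characteristic polynomial of the block with indices $i,\dots,j$, so that $D_I=D_{i,j}$ for suitable $i$ and $j$. The ratios
\[
 m_k^-:=c_kD_{i,k-1}/D_{i,k},\qquad m_k^+:=D_{k+1,j}/D_{k+2,j}
\]
both satisfy the Riccati recurrence
\begin{equation}\label{eq:ric}
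 m_k=T(m_{k-1},g(x_k)),\qquad T(m,g):=\frac{c}{z-b-m}.
\end{equation}
Moreover, $D_{i,k}/D_{i,k-1}=z-b_k-m^-_{k-1}$ and
\begin{equation}\label{eq:wr}
 D_{i,j}=D_{i,k}D_{k+1,j}-c_kD_{i,k-1}D_{k+2,j}=D_{i,k}D_{k+2,j}\,(m_k^+-m_k^-).
\end{equation}
The fixed points of $T$ are the roots $\lambda,\tilde\lambda$ of~\eqref{eq:char}, and the multiplier at $\lambda$ is $q:=\lambda/\tilde\lambda$.

Parts (a) and (b) of the next lemma are standard, cf.~\cite{GS,Sh}.

\begin{lem}\label{lem:glue}
Put $\hat D_I:=|D_I|e^{-nU_I}$, and let $z_*$ be regular for the intervals below. The following hold uniformly near $z_*$, also if the entries are changed by $o(1)$.
\begin{enumerate}
\item[(a)] $\hat D_I\le e^{o(n)}$.
\item[(b)] $\hat D_I=e^{o(n)}$ if $z_*$ has no crossing in $\bar I$.
\item[(c)] If $I_1$ and $I_2$ overlap and $z_*$ has no crossing in $\overline{I_1\cap I_2}$, then
$|\hat D_{I_1}\hat D_{I_2}-\hat D_{I_1\cup I_2}\hat D_{I_1\cap I_2}|\le e^{-\kappa n}$.
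\item[(d)] If $I'\subset I$ is deficient at $z_*$, then so is $I$. The converse holds if all crossings of $z_*$ in $I$ belong to $I'$.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomial $D_I$ is an entry of a product of slowly varying $2\times2$ matrices with spectral radii $\Lambda(x_k,z)+o(1)$. Grouping the factors into long blocks of fixed length and using Gelfand's formula gives (a).

For (b), let $|\lambda|<|\tilde\lambda|$. With frozen coefficients, the orbit of $m^-_{i-1}=0$ is $c(\tilde\lambda^l-\lambda^l)/(\tilde\lambda^{l+1}-\lambda^{l+1})$, which is finite and tends to $\lambda$. So after a bounded number of steps, $m_k^-$ enters a small disk about $\lambda(x_k)$ on which $T$ contracts, and it then follows $\lambda$. Hence $D_{i,k}/D_{i,k-1}=\tilde\lambda(x_k)+o(1)$ as $n$ and $k-i$ tend to infinity.

Part (c) follows from Euler's continuant identity
\[
 D_{i,l}D_{k,j}-D_{i,j}D_{k,l}=c_{k-1}\cdots c_l\,D_{i,k-2}D_{l+2,j},\qquad i<k\le l<j,
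\]
from (a), and from $|c|<\Lambda^2$ on the overlap. For (d), apply (c) at each end of $I'$ with a short overlap, and use (a) and (b).
\end{proof}

\subsection{Preliminary formulas near a crossing}\label{sec:cross}

Let $x_*$ be a transversal crossing of $z_*$. Take a short interval $I$ about $x_*$ and a small disk $\D$ about $z_*$. Each $z\in\bar\D$ has exactly one crossing $x_z$ in $I$, and it is interior to $I$. The roots of~\eqref{eq:char} are distinct, nonzero, and holomorphic in $(g,z)$. We label them so that $|q|<1$ to the left of $x_z$, and we define a phase $\phi$ by
\[
 \phi'=-\log q,\qquad \phi'(x_*;z_*)=\ii\eta_*,\qquad 0<\eta_*<2\pi .
\]
Transversality means that $\Re\phi''\le-\kappa$. Since $(z-b)^2=c(q+2+q^{-1})$, we may use the value of $\phi'$ at a given point as a holomorphic coordinate in place of $z$.

\begin{lem}\label{lem:wkb}
Let $g$ be smooth on an interval, or holomorphic on a simply connected domain of bounded inner diameter, with values close to $g(x_*)$. For every $p\geq2$ there are functions $m^\circ=\lambda+O(h)$ and $\Psi=Ae^{n\phi}$, holomorphic in $z$, and also in $w$ in the second case, such that
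\begin{align*}
 T(m^\circ(w-h),g(w))&=m^\circ(w)+O(h^p),\\
 \partial_mT(m^\circ(w-h),g(w))&=\Psi(w-h)/\Psi(w)+O(h^p).
\end{align*}
Here $\log A=\alpha_0+O(h)$, where $\alpha_0'$ is a holomorphic function of $z,g,g'$. The constants depend only on bounds for $2p$ derivatives of $g$. We may normalize $\phi=0$ and $A=1$ at any given point.
\end{lem}

\begin{proof}
Insert polynomials in $h$ for $m^\circ$ and $\log A$, and expand by Taylor's formula. Each coefficient of $m^\circ$ is found by a division by $1-q\neq0$, and each coefficient of $\log A$ by an integration.
\end{proof}

\begin{lem}\label{lem:track}
Let $z\in\D$ and $k_z=\lfloor nx_z\rfloor$. For every $p\geq3$,
\begin{align*}
 m_k^-&=m^\circ(x_k)+O(h^{p-1}+e^{-\kappa(k-i)})&&\text{for }k\le k_z+1,\\
 m_k^+&=m^\circ(x_k)+O(h^{p-1}+e^{-\kappa(j-k)})&&\text{for }k\ge k_z-1,
\end{align*}
and
\begin{equation}\label{eq:Dsplit}
 |D_I|\asymp e^{nU_I}|m^+_{k_z}-m^-_{k_z}|.
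\end{equation}
For $p=3$, this remains true if the $b_k$ are changed by at most $h^3$.
\end{lem}

\begin{proof}
Let $v_k=m_k^--m^\circ(x_k)$. As in Lemma~\ref{lem:glue}(b), uniform contraction gives $v_k=O(h^p+e^{-\kappa(k-i)})$ for the first $\kappa n$ steps. After that, $|v_k|\le(1+Ch)|v_{k-1}|+Ch^p$ as long as $|v_{k-1}|\le h$ and $k\le k_z+1$. The same argument applies backwards to $m^+$. Multiplying the ratios of consecutive determinants gives $|D_{i,k_z}D_{k_z+2,j}|\asymp e^{nU_I}$, and~\eqref{eq:Dsplit} follows from~\eqref{eq:wr}.
\end{proof}

If $I$ is deficient at $z_*$, then $m^+_{k_z}-m^-_{k_z}$ is exponentially small by~\eqref{eq:Dsplit}. The difference grows by at most a bounded factor in each step. After shrinking $\D$, we therefore have the following \emph{delay property}:
\begin{itemize}
\item[(D)] for all $z\in\D$ and all large $n$, the recurrence~\eqref{eq:ric} has a solution $m_k=\lambda(x_k)+O(h)$ on a fixed neighborhood of $x_*$.
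\end{itemize}

Two rescaling arguments below end with the following fact. For $\gamma\in C_0^\infty(\R)$, put $\hat\gamma(\zeta):=\int\gamma(r)e^{\ii r\zeta}\dd r$.

\begin{lem}\label{lem:model}
Let $F$ be entire with $|F(\zeta)|\le Ce^{(\Im\zeta)^2/2}$. If $\iint\bar F\,\hat\gamma\,e^{-(\Im\zeta)^2}=0$ for all $\gamma\in C_0^\infty(\R)$, then $F(0)=0$.
\end{lem}

\begin{proof}
Integration by parts gives
\[
 |\hat\gamma(\zeta)|e^{-(\Im\zeta)^2/2}\le C(1+|\zeta|)^{-3}\int(|\gamma|+|\gamma'''|)e^{r^2/2}\dd r.
\]
So the hypothesis extends to $\gamma=\pi^{-1/2}e^{-r^2}$, for which $\hat\gamma=e^{-\zeta^2/4}$. The integrand is then the conjugate of $Fe^{\zeta^2/4}$ times $e^{-|\zeta|^2/2}$, and the integral equals $2\pi\overline{F(0)}$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We first express the splitting $m^--m^+$ as an integral of the $\db$-derivative of an extension of $g$. Then we choose the extension that is best with respect to a weight, and show that (D) bounds it uniformly as the weight is sent to zero near $x_*$. The passage to a periodic function in the first step is familiar from the theory of separatrix splitting~\cite{GL} and from~\cite{BF}. Measuring regularity by the decay of $\db$ goes back to Dyn'kin~\cite{Dy}.

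\subsection{A splitting formula}

Let $\cR$ be a simply connected domain near $x_*$ whose horizontal sections are intervals. Let $g$ be holomorphic on $\cR$ as in Lemma~\ref{lem:wkb}, with $p=8$ and $\Re\phi''\le-\kappa$. Put
\[
 H(w):=\Re\phi(w)+2\pi\min(\Im w,0),\qquad B:=\big((m^\circ)^2/c,\ m^\circ/c\big).
\]

\begin{lem}\label{lem:split}
Let $f\in C^1(\cR;\C^2)$ satisfy $|f|+|\db f|\le h^8$. Suppose that $\{H\ge\tau\}$ has distance at least $4h$ from $\partial\cR$, and that $\max_{\cR\cap\R}H\ge\tau+h\log n$. Let $x_{k_0}$ be within $h$ of the point where this maximum is attained. Let $m_k^-$, $k\le k_0$, and $m_k^+$, $k\ge k_0$, be any solutions of~\eqref{eq:ric} on $\cR\cap\R$ with coefficients $g+f$, both of the form $\lambda(x_k)+O(h)$. Then
\[
 (1+O(h))\,\Psi(x_{k_0})(m^-_{k_0}-m^+_{k_0})=2\ii n\iint_{\cR}\frac{\Psi\,B\cdot\db f}{1-e^{2\pi\ii nw}}+O\Big(h^3\sup_\cR e^{nH}|\db f|+e^{n\tau}\Big).
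\]
\end{lem}

\begin{proof}
Put $\varpi(w):=\max(1,e^{-2\pi n\Im w})$, so that $|\Psi|\asymp\varpi e^{nH}$, and put $\mathcal E:=e^{n\tau}+\sup e^{nH}|\db f|$. The function
\[
 Q(w,v,f):=T(m^\circ(w-h)+v,\,g(w)+f)-m^\circ(w)-v\,\Psi(w-h)/\Psi(w)
\]
is holomorphic. For $|f|\le h^8$ and small $v$,
\[
 Q=O(h^8+|v|^2),\qquad \partial_vQ=O(h^8+|v|),\qquad \partial_fQ=B+O(h^8+|v|).
\]

Let $\theta:=\min(1,n(H-\tau)_+)$. On each horizontal line meeting $\{H\ge\tau\}$, the function $H$ is strictly concave. Its maximum is at $\Re w=\varsigma(\Im w)$, where $\varsigma$ is Lipschitz. Choose $\beta_0\in C_0^\infty(-1,1)$ with $\sum_l\beta_0(\cdot+l)=1$, and put $\beta(w):=\beta_0(n(\Re w-\varsigma(\Im w)))$. On each lattice $w+h\Z$ we seek a finitely supported $V$ and a constant $P$ such that
\begin{equation}\label{eq:LS}
 V(w)-V(w-h)=\theta(w)\Psi(w)\,Q\Big(w,\frac{V(w-h)}{\Psi(w-h)},f(w)\Big)-\beta(w)P.
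\end{equation}
On lines that miss $\{H\ge\tau\}$ we take $V=P=0$.

If the values of $Q$ are given, then $P=\sum\theta\Psi Q$, and $V$ is found by summing from the left or from the right. Summing towards the maximum of $H$ gives $|V|\le Cn\max|Q|\,|\Psi|$. Hence iteration is a contraction on $\{|V|\le h^6|\Psi|\}$, and it yields a solution with $|V|\le Ch^7|\Psi|$. The solution is Lipschitz in $w$. The function $P$ is $h$-periodic and vanishes for large $|\Im w|$.

Apply $\db$ to~\eqref{eq:LS}. With $Y=\db V$, we get
\[
 Y(w)-(1+O(h^7))Y(w-h)=\theta\Psi\,\partial_fQ\cdot\db f+\Psi Q\,\db\theta-P\,\db\beta-\beta\,\db P.
\]
Multiply by a summation factor $1+O(h^6)$ and sum over the lattice, so that the left-hand side cancels. Since $\sum\beta=1$, $\sum\db\beta=0$, and $|\db\beta|+|\db\theta|\le Cn$, this gives
\begin{equation}\label{eq:dbarP}
 \db P(w)=\sum_{l\in\Z}(\theta\Psi B\cdot\db f)(w+lh)+O(h^5)\big(\varpi(w)\mathcal E+|P(w)|\big).
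\end{equation}
The Cauchy--Pompeiu formula on the cylinder reads
\[
 P(w)=2\ii n\iint_{\C/h\Z}\frac{\db P(\zeta)}{1-e^{2\pi\ii n(\zeta-w)}}.
\]
We have $\varpi(\zeta)\le\varpi(w)\varpi(\zeta-w)$ and
\begin{equation}\label{eq:kernel}
 |1-e^{2\pi\ii nw}|^{-1}\le C\big(1+h/\operatorname{dist}(w,h\Z)\big)/\varpi(w).
\end{equation}
Therefore $\sup|P|/\varpi\le C\sup|\db P|/\varpi$. Together with~\eqref{eq:dbarP}, this yields $|P|\le Cn\varpi\mathcal E$. Inserting~\eqref{eq:dbarP} into the formula again, we find on the lattice $h\Z$ that
\[
 P=2\ii n\iint_{\cR}\frac{\theta\Psi B\cdot\db f}{1-e^{2\pi\ii nw}}+O(h^4\mathcal E).
\]
Removing $\theta$ costs $O(e^{n\tau})$.

Finally, consider the real interval where $\theta=1$. There $V^\pm:=\Psi(m^\pm-m^\circ)$ satisfies~\eqref{eq:LS} without the term $\beta P$. So $Y^\pm:=V-V^\pm$ satisfies $Y^\pm_k-(1+O(h))Y^\pm_{k-1}=-\beta(x_k)P$, and it is $O(e^{n\tau})$ at the respective end of the interval. Summing from both ends to $k_0$ gives $V^-_{k_0}-V^+_{k_0}=(1+O(h))P+O(e^{n\tau})$.
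\end{proof}

\subsection{A weighted extension of the coefficients}\label{sec:weight}

In this subsection and the next, we assume (D). Fix two numbers $\eta$ slightly below $\eta_*$ and two slightly above it. Then fix $\delta>0$, much smaller than their distances from $\eta_*$ and such that (D) holds on $|x-x_*|<4\delta$. Fix a unimodal function $\chi_0\in C_0^\infty(x_*-\delta,x_*+\delta)$ with $0\le\chi_0\le1=\chi_0(x_*)$.

The weight depends on a large integer $s$, a small $\rho>0$, and $0<\epsilon\le\epsilon_0:=\rho^{1/4}$. Constants $C_s$ may depend on $s$, but not on $\rho$ or $\epsilon$. Put $\chi:=\rho\chi_0$ and
\[
 y_1(w):=\begin{cases}\eta_*\Im w,&\Im w\ge0,\\(2\pi-\eta_*)|\Im w|,&\Im w<0,\end{cases}\qquad y_2(w):=y_1(w)-\chi(\Re w).
\]
Let $W_1(y):=-s\log y$. Let $W_2$ be equal to $W_1$ on $[\epsilon,\infty)$, and equal to the second-order Taylor polynomial of $W_1$ at $\epsilon$ on $(-\infty,\epsilon)$. Both functions are convex and decreasing, and $W_2\le W_1$. Define
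\begin{equation}\label{eq:omega}
 W:=W_1(y_1)+W_2(y_2),\qquad \omega:=e^{-W}\le y_1^s\max(y_2,\epsilon)^s.
\end{equation}

Choose $G_0\in C_0^\infty(\C;\C^2)$ that equals $g$ on $|x-x_*|\le4\delta$ and for which $\psi_0:=\db G_0$ vanishes to infinite order on $\R$. Let $\mathcal H$ be the Hilbert space of holomorphic maps $\varphi:\C\setminus\R\to\C^2$ with $\iint|\varphi|^2\omega^2<\infty$. By the Riesz theorem, there is a unique $F\in\mathcal H$ such that
\begin{equation}\label{eq:riesz}
 \iint\psi\cdot\varphi=\iint\psi_0\cdot\varphi\quad\text{for all }\varphi\in\mathcal H,\qquad\text{where }\psi:=\bar F\omega^2.
\end{equation}
Put
\[
 M=M(\epsilon):=\sup y_1\,\omega\,|F|,\qquad\text{so that}\qquad|\psi|\le M\omega/y_1.
\]
For fixed parameters, $W$ has bounded oscillation on the disks $|\zeta-w|<|\Im w|/2$. The mean value inequality on these disks shows that $M\le C_\epsilon\|F\|_{\mathcal H}$ and that the supremum is attained. As $W_2$ depends continuously on $\epsilon$ in the supremum norm on $[-\rho,\infty)$, the function $M(\epsilon)$ is continuous. By Cauchy's estimates for $F$, the function $\psi$, extended by zero to $\R$, is of class $C^1$.

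For $\pm\Im\zeta>0$, let
\[
 K(w,\zeta):=\frac1{\pi(w-\zeta)}\Big(\frac{w\pm\ii}{\zeta\pm\ii}\Big)^{4s}.
\]
This differs from the Cauchy kernel by a polynomial in $w$. Hence $G_0=\Pi+\iint K\psi_0$, where the polynomial $\Pi$ depends only on $s$. For real $x$, the function $K(x,\cdot)$ is holomorphic off $\R$ and square integrable with weight $\omega^2$. So~\eqref{eq:riesz} shows that
\begin{equation}\label{eq:G}
 G(w):=\Pi(w)+\iint K(w,\zeta)\psi(\zeta)\qquad\text{satisfies}\qquad G|_\R=G_0|_\R,\quad\db G=\psi.
\end{equation}

\subsection{A bound independent of $\epsilon$}

\begin{prop}\label{prop:bound}
There are $s$ and $\rho$ such that $M(\epsilon)$ is bounded on $(0,\epsilon_0]$.
\end{prop}

\begin{proof}
Suppose not. Let $s\to\infty$, with $\rho=\rho_s$ so small that $C_s\rho^{1/20}\to0$ for every constant $C_s$ below. Let $A_s\ge1$ be the constant in~\eqref{eq:As}, which does not depend on $\rho$ or $\epsilon$. By continuity, we can choose $\epsilon$ so that either $M=sA_s$, or $\epsilon=\epsilon_0$ and $M\ge sA_s$. Let the supremum $M$ be attained at $w_0$.

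Conjugating $g$, $z$, and $w$ replaces $\eta_*$ by $2\pi-\eta_*$ and preserves the setting. So we may assume that $\Im w_0>0$. We pass to subsequences without mention.

\smallskip
\emph{Step 1: rescaling.} Write $y_0=y_1(w_0)$, $\omega_0=\omega(w_0)$, and $X=\Re(w-w_0)$. For $j=1,2$, put
\begin{gather*}
 \xi_j:=-W_j'(y_j(w_0)),\qquad \ell_j:=W_j''(y_j(w_0))^{-1/2},\qquad u_j:=y_j(w)-y_j(w_0),\\
 \Gamma_j:=W_j(y_j(w))-W_j(y_j(w_0))+\xi_ju_j.
\end{gather*}
Let $\xi:=\xi_1+\xi_2$ and $\ell^{-2}:=\ell_1^{-2}+\ell_2^{-2}$, and let $j_0$ be the index of the smaller $\ell_j$. With $y=y_2(w_0)$, direct computation gives
\begin{gather*}
 \ell_1=y_0/\sqrt s,\qquad\ell_2=\max(y,\epsilon)/\sqrt s,\qquad \xi_1\ell_1^2=y_0,\qquad \xi_2\ell_2^2=\max(y,2\epsilon-y),\\
 \xi_2y\le s,\qquad \xi_j\ell_j\ge\sqrt s,\qquad \xi\ell\ge\sqrt s.
\end{gather*}
We have $W_j''\ge\ell_j^{-2}/4$ to the left of $y_j(w_0)+\xi_j\ell_j^2$. By convexity, it follows that
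\begin{equation}\label{eq:gap}
 \Gamma_j\ge\tfrac18\min\big(u_j^2/\ell_j^2,\ \xi_j|u_j|\big).
\end{equation}
In particular, for bounded $r$,
\begin{equation}\label{eq:gap2}
 |ru_{j_0}|/\ell\le\tfrac14\Gamma_{j_0}+C.
\end{equation}
Also, $e^{-\Gamma_1}=(te^{1-t})^s$ with $t=y_1/y_0$, so that
\begin{equation}\label{eq:gap3}
 (1+y_0/y_1)^2e^{-\Gamma_1/2}\le C.
\end{equation}

We distinguish two cases. In \emph{Case I}, $\xi_2\le\rho^{-1/2}$ or $|\Re w_0-x_*|\ge2\delta$. This includes $\epsilon=\epsilon_0$, since then $\xi_2\le3s\rho^{-1/4}$. \emph{Case II} is the remaining one, so $M=sA_s$ there. Note that $\xi_2>\rho^{-1/2}$ implies $y_0\le2\rho^{1/4}$, and hence $\xi_j\ell_j^2\to0$ and $\ell\to0$. Put
\[
 \nu_1:=\ii\eta_*,\qquad\nu_2:=\ii\eta_*+\chi'(\Re w_0),\qquad
 \nu:=\begin{cases}\xi\nu_1&\text{in Case I},\\ \xi_1\nu_1+\xi_2\nu_2&\text{in Case II}.\end{cases}
\]

Let $\zeta:=\eta_*(w-w_0)/\ell$. For bounded $\zeta$, we have $u_j/\ell\to\Im\zeta$, and $W_j''$ varies by a factor $1+o(1)$. In Case I, $\xi_2(\chi(\Re w)-\chi(\Re w_0))\to0$. In Case II, $\xi_2\rho X^2\to0$. So in both cases, locally uniformly in $\zeta$,
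\[
 W(w)-W(w_0)-\Re\big(\nu(w-w_0)\big)\to\tfrac12(\Im\zeta)^2.
\]
Therefore $F(w)e^{-\nu(w-w_0)}y_0\omega_0/M$ converges to an entire function $F_\infty(\zeta)$ with $|F_\infty|\le e^{(\Im\zeta)^2/2}$ and $|F_\infty(0)|=1$.

Let $\mathbf e\in\C^2$. Suppose that for each $\gamma\in C_0^\infty(\R)$ we can find functions $\varphi$ such that
\begin{gather}
 \iint\psi\cdot\varphi=o(M\ell^2\omega_0/y_0),\label{eq:t1}\\
 |\varphi|\,\omega/y_1\le C(1+|\zeta|)^{-3}\omega_0/y_0,\label{eq:t2}\\
 \varphi\,e^{-\nu(w-w_0)}\to\hat\gamma(\zeta)\,\mathbf e.\label{eq:t3}
\end{gather}
Then dominated convergence gives $\iint\overline{F_\infty}\cdot\mathbf e\,\hat\gamma\,e^{-(\Im\zeta)^2}=0$, and Lemma~\ref{lem:model} gives $\overline{F_\infty(0)}\cdot\mathbf e=0$. Two independent vectors $\mathbf e$ thus yield a contradiction. From now on, constants may depend on $\gamma$.

\smallskip
\emph{Step 2: Case I.} Let $\mathbf e$ be any unit vector. Put $\varphi:=e^{\nu(w-w_0)}\hat\gamma(\zeta)\mathbf e$ in the upper half-plane, and $\varphi:=0$ in the lower one. Then~\eqref{eq:t3} holds, and
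\[
 |\varphi|\le C(1+|\zeta|)^{-3}\max_{r\in\operatorname{supp}\gamma}e^{-(\xi+r/\ell)u_1}.
\]
Here $|r|/\ell\le\xi_{j_0}/2$ for large $s$, so $\varphi\in\mathcal H$. In Case I we have $\xi_2\chi(\Re w_0)\le1$. Since $u_2\le u_1+\chi(\Re w_0)$, it follows that
\[
 -(\xi+r/\ell)u_1-W(w)+W(w_0)\le2-ru_{j_0}/\ell-\Gamma_1-\Gamma_2.
\]
With~\eqref{eq:gap2} and~\eqref{eq:gap3}, this proves~\eqref{eq:t2}.

The bound $\xi_2\chi(\Re w_0)\le1$ also gives $s\le\xi y_0\le2s+1$. By convexity, it gives $W_2(y_2(w_0))\le W_2(y_0)+1$. Hence $\ell\ge y_0/C_s$ and $\omega_0\ge y_0^{2s}/e$. As $\psi_0$ has compact support and $|\psi_0|\le C_sy_1^{2s}$, we obtain
\begin{equation}\label{eq:As}
 \iint|\psi_0||\varphi|\le CC_s\int_0^\infty y^{2s}e^{-\xi y/2}\dd y\le CA_s\,\ell^2\omega_0/y_0,
\end{equation}
where $A_s$ is independent of $\rho$, $\epsilon$, and $\gamma$. By~\eqref{eq:riesz} and $M\ge sA_s$, this proves~\eqref{eq:t1}. So Case I is impossible.

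\smallskip
\emph{Step 3: Case II, the holomorphic part of $G$.} Let $\eta$ be one of the two fixed numbers below $\eta_*$, and choose the size of the matrix to be
\[
 n:=\lfloor\xi\eta_*/\eta\rfloor.
\]
Then $n\asymp\xi>\rho^{-1/2}$. The function $d:=\min(y_1,\max(y_2,\epsilon))$ is Lipschitz, and $d(w_0)\le\sqrt{2s}\,\ell=o(n^{-1/5})$. Put
\[
 \cR:=\{|\Re w-x_*|<4\delta,\ d<n^{-1/5}\},\qquad \cR':=\{|\Re w-x_*|<1,\ d<2n^{-1/5}\}.
\]
Within the strip, $\cR$ is given by $y_2<n^{-1/5}$ if $\epsilon<n^{-1/5}$, and by $y_1<n^{-1/5}$ otherwise. So its horizontal sections are intervals. Any two of its points are joined inside it by a path at most twice as long as their distance.

Write $G=\tilde g+f$, where $f:=\iint_{\cR'}K\psi$. Then $\tilde g$ is holomorphic on $\cR$, and $\db f=\psi$ there. By~\eqref{eq:omega}, $|\psi|\le C_sy_1^2d^{s-3}\le C_sd^{s-3}$ on bounded sets. Hence $|f|+|\db f|\le h^8$ on $\cR$, and $f'=o(1)$ on the real axis. If $w\in\cR$ and $w'\notin\cR'$ is in a bounded set, then $d(w')\le C|w-w'|$. Differentiating~\eqref{eq:G} under the integral sign therefore bounds the first $16$ derivatives of $\tilde g$ on $\cR$ by $C_s$. The height of $\cR$ is $O(\rho^{1/10})$, so
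\[
 \tilde g(w)=g(\Re w)+o(1),\qquad\tilde g'(w)=g'(\Re w)+o(1)\qquad\text{on }\cR.
\]

We apply Lemma~\ref{lem:wkb} to $\tilde g$, normalized at $w_0$. For $r\in\operatorname{supp}\gamma$, we determine $z=z(r)$ by
\begin{equation}\label{eq:z}
 n\phi'(w_0)=\nu+r\nu_{j_0}/\ell.
\end{equation}
The right-hand side is $n(\ii\eta+o(1))$. So $z(r)\in\D$, and its derivatives in $r$ are bounded. By the choice of $\eta$ and $\delta$, we have $0<\Im\phi'\le\eta_*-\kappa$ on $\cR$, and $\phi''$ is as close as we wish to $\phi''(x_*;z_*)$. These bounds, and the bounds for $A$ and $B$, are uniform in $s$.

\smallskip
\emph{Step 4: the main inequality.} We claim that
\begin{equation}\label{eq:mainineq}
 e^{nH(w)}\omega(w)/\omega_0\le C\exp\big(-\tfrac12\Gamma_1-\kappa n|w-w_0|^2\big)\qquad\text{on }\cR\setminus\R.
\end{equation}
Let $\Im w>0$. Then $\Re(\nu_j(w-w_0))=-u_j+O(\rho X^2)$. Taylor's formula, \eqref{eq:z}, and $\Re\phi''(x_*;z_*)<0$ give
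\[
 n\Re\phi(w)-W(w)+W(w_0)\le-ru_{j_0}/\ell-\Gamma_1-\Gamma_2-\kappa nX^2+Cnu_1^2.
\]
Since $u_1=u_2+O(\rho|X|)$, we have $nu_1^2\le C(\xi_1u_1^2+\xi_2u_2^2+\rho^2nX^2)$. By~\eqref{eq:gap}, $\xi_ju_j^2=o(\Gamma_j)$, because $\xi_j\ell_j^2\to0$ and $u_j\to0$ on $\cR$. So any fixed multiple of $nu_1^2$ can be absorbed, and~\eqref{eq:gap2} yields~\eqref{eq:mainineq}.

Now let $\Im w<0$. Let $w'$ be the point of the upper half-plane with the same real part and the same value of $y_1$. Then $\omega$ and $\Gamma_1$ take the same values at $w$ and $w'$. Integrating vertically and using $\Im\phi'\le\eta_*-\kappa$, we get $H(w)\le H(w')-\kappa y_1(w)$. Since $|w-w_0|^2\le2|w'-w_0|^2+Cy_1(w)$, the claim follows.

\smallskip
\emph{Step 5: the test function.} Define $\tau$ by $e^{n\tau}=h^3\omega_0$. We check the hypotheses of Lemma~\ref{lem:split}. Every point of $\cR$ within $4h$ of $\partial\cR$ is within $O(h)$ of a point $w\in\cR$ at which either $d\ge n^{-1/5}/2$, or $y_2=y_1\ge h$ and $|X|\ge\delta$. At such a point, $W(w)\le C_sn^{2/5}$ and $n|w-w_0|^2\ge\kappa n^{3/5}$. So~\eqref{eq:mainineq} shows that $H<\tau$ within $4h$ of $\partial\cR$. Also, $H$ decreases with $|\Im w|$, so $\max_{\cR\cap\R}H\ge H(w_0)=0\ge\tau+h\log n$.

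On the real axis, $\tilde g+f=g$. By (D), we may take $m^-=m^+$ in Lemma~\ref{lem:split}. By~\eqref{eq:gap3} and~\eqref{eq:mainineq}, $e^{nH}|\psi|\le CM\omega_0/y_0$. Hence, for each $r$,
\[
 \Big|\iint_\cR\frac{\Psi B\cdot\psi}{1-e^{2\pi\ii nw}}\Big|\le CC_sh^4M\omega_0/y_0.
\]
As $\ell\ge\kappa h$, the estimate~\eqref{eq:t1} holds for
\[
 \varphi(w):=\frac{\mathbf 1_\cR(w)}{1-e^{2\pi\ii nw}}\int\gamma(r)\,(\Psi B)(w;z(r))\,\dd r.
\]

By~\eqref{eq:z},
\[
 n\phi(w)=\nu(w-w_0)+r\nu_{j_0}(w-w_0)/\ell+R(w,r),
\]
where $R$ and its derivatives in $r$ are $O(n|w-w_0|^2)$. Moreover, $\nu_{j_0}(w-w_0)/\ell=\ii\zeta(1+o(1))$. Three integrations by parts bound the integral in $\varphi$ by
\[
 C(1+|\zeta|)^{-3}(1+n|w-w_0|^2)^3\max_re^{n\Re\phi(w)}.
\]
Now~\eqref{eq:t2} follows from~\eqref{eq:kernel}, \eqref{eq:gap3}, and~\eqref{eq:mainineq}, since $h\le Cy_0$.

For bounded $\zeta$, we have $w\in\cR$, $R\to0$, $A\to1$, and $e^{2\pi\ii nw}\to0$. So~\eqref{eq:t3} holds with $\mathbf e=(\lambda^2/c,\lambda/c)$, where $c=\lim c(\Re w_0)\neq0$ and $\lambda^2=ce^{-\ii\eta}$. The two values of $\eta$ give different $\lambda$, and hence independent vectors $\mathbf e$. So Case II is impossible as well.
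\end{proof}

\subsection{The asymptotic zero distribution}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:glue}(d), we may assume that $I$ is short, as in Section~\ref{sec:cross}.

Suppose that $I$ is deficient at $z_*$. Then (D) holds. Fix $s$ and $\rho$ as in Proposition~\ref{prop:bound}, and let $\epsilon\to0$. By~\eqref{eq:omega}, $\psi\to0$ uniformly on the set $\{y_2\le0\}$, which contains a disk about $x_*$. The functions $\Pi+\iint_{\{y_2>0\}}K\psi$ are holomorphic in this disk and locally bounded uniformly in $\epsilon$. By~\eqref{eq:G}, they converge to $g$ on its real diameter. Montel's theorem shows that $g$ is analytic at $x_*$.

Conversely, let $g$ be holomorphic on a small square $\cR$ about $x_*$. For $z$ near $z_*$, normalize $\phi(x_z)=0$. Since $\Re\phi''<0$ and $0<\Im\phi'<2\pi$, the function $H$ has a strict maximum at $x_z$. So Lemma~\ref{lem:split} applies with $f=0$ and a fixed $\tau<0$. It gives $m^+_{k_z}-m^-_{k_z}=O(e^{n\tau})$, and $I$ is deficient by~\eqref{eq:Dsplit}.
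\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (i) implies (ii). Suppose that $g$ is analytic on an open interval in $\mathcal N$. The map~\eqref{eq:symbol} is open near a point with nonzero Jacobian. So some point $z_*$ that is regular for $(0,1]$ has a crossing in this interval. By Theorem~\ref{thm:local} and Lemma~\ref{lem:glue}(d), the interval $(0,1]$ is deficient at $z_*$. Hence $\sigma_1$ is not even a limit point of $\mu_{n,1}$. Thus (ii) implies (iii).

Assume (iii), and let $u_t$ be the potential of $\mu_t$. Fix $t$ and a point $z_*$ that is regular for $(0,t]$. Choose $0<t_0<\dots<t_r=t$ so that $(0,t_0]$ contains no crossing of $z_*$ and each $(t_{l-1},t_l)$ contains exactly one, these being all the crossings. We show by induction that $u_{t_l}=U_{(0,t_l]}$ in a small disk about $z_*$. For $l=0$, this is Lemma~\ref{lem:glue}(b).

Let $l\geq1$. By Lemma~\ref{lem:glue}(a), $u_{t_l}\le U_{(0,t_l]}$. Suppose that the inequality is strict at a point $z_1$ of the disk. By upper semicontinuity and Hartogs' lemma, $(0,t_l]$ is deficient at $z_1$. Apply Lemma~\ref{lem:glue}(c) to $I_1=(0,t_{l-1}]$ and $I_2=(t_{l-1}-\varepsilon,t_l]$, with $\varepsilon$ small. It gives $\hat D_{I_1}\hat D_{I_2}\le e^{-\kappa n}$ near $z_1$. By the induction hypothesis, $n^{-1}\log\hat D_{I_1}\to0$ in $L^1$ on the disk. So every limit point of $n^{-1}\log|D_{I_2}|$ is at most $U_{I_2}-\kappa$ near $z_1$. By Hartogs' lemma, $I_2$ is deficient at $z_1$. Theorem~\ref{thm:local} now shows that $g$ is analytic at a transversal crossing, which is a point of $\mathcal N$. This contradicts (iii).

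Thus $u_t=U_{(0,t]}$ almost everywhere, which is (i). Under the last assumption of the theorem, a regular point has at most one crossing. Then Theorem~\ref{thm:local} applies directly to $I=(0,1]$, and only $\mu_1$ is needed.
\end{proof}

\section{Existence of the limit}\label{sec:exist}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(i)]
We use a decomposition into blocks, in the spirit of~\cite{GS}. The random function is almost surely smooth. By the discrete Fourier transform, its samples have covariance at least $\varepsilon^2e^{-2\sqrt n}$ times the identity. So they are the sum of $\varepsilon e^{-\sqrt n}$ times a standard Gaussian vector and an independent vector.

Fix $L$ and $z$. The polynomial $p_k^{(n)}(z)$ is affine in each of the entries $b_{\lfloor ln/L\rfloor}$ with index at most $k$. The coefficient of their product is $\pm\prod_lD_{I_l}(z)$, where the $I_l$ are the blocks left after deleting these indices. Conditioning on one entry at a time, we get
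\[
 |p_k^{(n)}(z)|\ge(\varepsilon e^{-2\sqrt n})^{L}\prod_l|D_{I_l}(z)|\qquad\text{for all }k\le n,
\]
except with probability $O(Lne^{-2\sqrt n})$. By the Borel--Cantelli lemma and Fubini's theorem, almost surely this holds for all $L$, almost every $z$, and all large $n$.

Consequently, every limit point $u$ of the potentials of $\mu_{n,t}$ satisfies $u\ge\sum u_l$, where $u_l$ is a limit point of $n^{-1}\log|D_{I_l}|$. Both $u_l$ and $U_{I_l}$ are potentials of measures of mass $|I_l|$. By Lemma~\ref{lem:glue}(b), they agree outside $\bigcup_{x\in\bar I_l}S(x)$. The area of this set tends to zero as $L\to\infty$, uniformly in $l$. By local integrability of the logarithm, $\sum u_l\to U_{(0,t]}$ in $L^1$. Thus $u\ge U_{(0,t]}$, and Lemma~\ref{lem:glue}(a) gives the opposite inequality.
\end{proof}

For part (ii), we create deficiency by a very small change of the entries.

\begin{lem}\label{lem:mult}
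Let $I$ and $\D$ be as in Section~\ref{sec:cross}. There is $\kappa_0>0$, locally uniform in $g$, with the following property. For every $p$ and all large $n$, the entries $b_k$ with $x_k\in I$ can be changed by at most $h^p$ so that $D_I$ vanishes at $z_*$ to order at least $N:=\lfloor\kappa_0n\rfloor$.
\end{lem}

\begin{proof}
Write $U=U_I$. This function is smooth on $\bar\D$ and $\Delta U>0$, since $\Delta U/2\pi$ is the density of the image measure under~\eqref{eq:symbol}. Let $\mathcal X$ be the space of holomorphic functions in $L^2(\D,e^{-2nU})$, and let $\mathcal Z$ be the subspace of functions vanishing to order $N$ at $z_*$.

Let $\mathcal D(f)\in\mathcal X/\mathcal Z$ be the class of $D_I$ when the $b_k$ are replaced by $b_k+f_k$. By Lemma~\ref{lem:track}, the holomorphic map $\mathcal D$ is bounded on $\max|f_k|\le h^3$, and $\mathcal D(0)=O(h^p)$ for every $p$. Its partial derivatives at $0$ are the classes of $-E_k$, where $E_k:=D_{i,k-1}D_{k+1,j}$. We will show that
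\begin{equation}\label{eq:onto}
 \max_k|\langle F,E_k\rangle|\ge h^2\|F\|\qquad\text{for all }F\in\mathcal Z^\perp.
\end{equation}
By duality, $\mathcal D'(0)$ then has a right inverse of norm at most $n^2$. Cauchy's estimates and the contraction principle give a zero of $\mathcal D$ of size $O(h^p)$ for every $p$, as required.

Suppose that~\eqref{eq:onto} fails for a sequence of unit vectors $F$. Take cutoffs $\chi_1,\chi_2\in C_0^\infty(\D)$ with values in $[0,1]$, such that $\chi_1=1$ near $z_*$ and $\chi_2=1$ on the support of $\chi_1$. For small $\kappa_0$, the function $nU+N\chi_1\log|z-z_*|$ is subharmonic. We may assume that it is at most $nU$. H\"ormander's theorem~\cite[Thm.~4.4.2]{Ho2}, with twice this function as the weight, gives a solution of $\db u=F\db\chi_2$ that vanishes to order $N$ at $z_*$ and satisfies $\|u\|\le C\|F\db\chi_2\|$. Since $F-(\chi_2F-u)\in\mathcal Z$, we have $1\le\|\chi_2F-u\|$. So a fixed part of the mass of $F$ lies on the support of $\chi_2$.

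Let $d(z)$ be the distance to $\partial\D$, and let $z_1$ maximize $d^3|F|e^{-nU}$. The maximum is at least $\kappa$. The mean value inequality gives $|F|e^{-nU}\le C\max(\sqrt n,1/d)$, so $d(z_1)\ge\kappa n^{-1/6}$.

Normalize the phase by $\phi(x,z)=\int_{I\cap(0,x)}\log\tilde\lambda+\int_{I\cap(x,1)}\log\lambda$, so that $U=\max_x\Re\phi$. By~\eqref{eq:wr},
\[
 D_I=m_k^+E_{k+1}-(c_k/m_k^+)E_k=(c_k/m_k^-)E_k-m_k^-E_{k+1}.
\]
Iterate the first identity to the right of $k_z$ and the second to the left. Use Lemma~\ref{lem:track} and the relation $m^\circ(x_k)^2/c_k=\Psi(x_{k-1})/\Psi(x_k)+O(h^p)$. For $x_k$ away from the ends of $I$, this gives
\[
 E_{k+1}(z)=C_n(z)\Psi(x_k,z)+O(h^4e^{nU(z)}),\qquad|C_n|\asymp1.
\]
Let $x'=x_{z_1}$ and $\beta=-\Re\phi_{xx}(x',z_1)$. For $\gamma\in C_0^\infty(\R)$, put
\[
 \varphi(z):=n^{-1/2}\sum_k\gamma\big(\sqrt{\beta n}\,(x_k-x')\big)\,e^{-n\phi(x_k,z_1)}E_{k+1}(z).
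\]
By assumption, $e^{nU(z_1)}\langle F,\varphi\rangle=O(h^2)$. Since $\phi_{xz}\ne0$, six summations by parts give
\begin{equation}\label{eq:peak}
 |\varphi(z)|\,e^{n(U(z_1)-U(z))}\le C(1+\sqrt n\,|z-z_1|)^{-6}.
\end{equation}
Hence the region $|z-z_1|>d(z_1)/2$ also contributes only $O(h^2)$ to $e^{nU(z_1)}\langle F,\varphi\rangle$.

Define $\zeta$ by $\sqrt n\,\phi_{xz}(x',z_1)(z-z_1)=\ii\sqrt\beta\,\zeta$. Then $n(U(z)-\Re\phi(x',z))\to(\Im\zeta)^2/2$. Divide $F/F(z_1)$ and $\varphi$ by $e^{n(\phi(x',z)-\phi(x',z_1))}$. Along a subsequence, the first quotient tends to an entire function $F_\infty$ with $F_\infty(0)=1$ and $|F_\infty|\le e^{(\Im\zeta)^2/2}$.

For bounded $\zeta$, the factor $C_n$ agrees up to $o(1)$ with the holomorphic function $E_{k+1}/\Psi(x_k)$, where $k=k_{z_1}$. By Liouville's theorem, it tends to a nonzero constant. So the second quotient tends to a nonzero multiple of $\hat\gamma$. The area element is of order $h$, and $|F(z_1)|e^{-nU(z_1)}\ge\kappa$. Dominated convergence, justified by~\eqref{eq:peak} and the choice of $z_1$, therefore gives $\iint\overline{F_\infty}\,\hat\gamma\,e^{-(\Im\zeta)^2}=0$. This contradicts Lemma~\ref{lem:model}.
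\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(ii)]
For each $n_0$, consider the set of $g$ for which $\mu_{n,1}$ is within $1/n_0$ of $\sigma_1$, in a metric for weak convergence, for some $n\ge n_0$. This set is open, and it is dense by part (i). So $\sigma_1$ is a limit point for a residual set of $g$.

The condition $\mathcal N\ne\emptyset$ is open and dense. Given such a $g$, choose a point $z_*$ that is regular for $(0,1]$ and has a crossing. Change the entries as in Lemma~\ref{lem:mult}. By Lemma~\ref{lem:track} and the Schwarz lemma, $I$ becomes deficient at $z_*$. By Lemma~\ref{lem:glue}(d),
\begin{equation}\label{eq:def}
 n^{-1}\log|p_n^{(n)}|<U_{(0,1]}-\kappa
\end{equation}
on a closed disk about $z_*$. The disk and $\kappa$ can be taken the same for all $g$ in a neighborhood $\mathcal O$ of the given one.

The change of the entries is realized by adding $\sum f_k\beta_1(nx-k)$ to $b$, where $\beta_1\in C_0^\infty(-1,1)$ and $\beta_1(0)=1$. Its $C^l$ norm is $O(h^{p-l})$, with $p$ arbitrary. After decreasing $\kappa$, it follows that the open set of $g\in\mathcal O$ satisfying~\eqref{eq:def} for some $n\ge n_0$ is dense in $\mathcal O$, for every $n_0$. So a residual subset of $\mathcal O$ also has a limit point different from $\sigma_1$. Countably many such neighborhoods cover $\{\mathcal N\ne\emptyset\}$, which completes the proof.
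\end{proof}

\section{Perturbed Lommel polynomials and open problems}\label{sec:appl}

The Lommel polynomials of~\cite{BS1} correspond to $a=\ii\alpha$ with $\alpha>0$, and $b(x)=2x-1$. Their zeros concentrate on finitely many arcs. Keep $a$, and let $b$ be any real smooth function with $b'>0$. Then $\mathcal N=(0,1)$, the segments $S(x)$ are disjoint, and
\[
 \dd\sigma_1(x+\ii y)=\frac{(b^{-1})'(x)}{\pi\sqrt{4\alpha^2-y^2}}\,\dd x\,\dd y,\qquad b(0)<x<b(1),\quad|y|<2\alpha.
\]
By Theorem~\ref{thm:main}, a limit of $\mu_{n,1}$ equals this measure exactly when $b$ is nowhere analytic. For example, take
\[
 b(x)=2x-1+\varepsilon\sum_{j\ge1}e^{-2^{j/2}}\cos(2^jx)
\]
with any small $\varepsilon\ne0$. Then the zeros either have no limiting distribution or fill the whole rectangle with the above density. In both cases, the conjectured convergence to a measure on arcs fails.

Several questions are not settled here. For coefficients that are analytic somewhere in $\mathcal N$, we show that the limit is not $\sigma_1$, but we do not compute it; see~\cite{Sh} for results and conjectures in that case. The proof of Theorem~\ref{thm:local} uses a large number of derivatives, so merely continuous coefficients are not covered. When the segments overlap, we do not know whether the existence of $\mu_1$ alone suffices in Theorem~\ref{thm:main}. Finally, we have no explicit nowhere analytic pair with $\mathcal N\neq\emptyset$ for which we can prove that the limit exists.

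\end{document}
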